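\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareRobustCommand{\bi}{\genfrac{(}{)}{0pt}{}}
\newcommand{\gbg}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
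\newcommand{\V}{\mathcal{V}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Explicit combinatorial multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11}
\keywords{Multiple zeta values, $q$-analogues, Eisenstein series, bimoulds, Lax equations}

\begin{document}

\begin{abstract}
Bachmann and Burmester attached to each rational solution of the extended double shuffle equations a symmetril and swap invariant bimould of $q$-series, the combinatorial multiple Eisenstein series. We construct such a bimould without using a solution of these equations. It is given by a formula which is finite in every weight and whose only input is the divided differences of the logarithm. In weight $k$ its denominators involve only primes up to $k+1$, which is optimal, and there are no linear relations between coefficients of different weights. The main tool is a derivation, defined by a Lax equation, whose commutator with $q\frac{d}{dq}$ is a weight operator.
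\end{abstract}

\maketitle

\section{Introduction}

For integers $k_1\geq2$ and $k_2,\dots,k_r\geq1$, the real number
\[
\zeta(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
\]
is called a multiple zeta value. We are concerned with the $q$-analogues
\[
g\bi{k_1,\dots,k_r}{d_1,\dots,d_r}=\sum_{\substack{m_1>\dots>m_r>0\\ n_1,\dots,n_r>0}}\ \prod_{i=1}^r\frac{n_i^{k_i-1}m_i^{d_i}}{(k_i-1)!}\,q^{m_in_i}\qquad(k_i\geq1,\ d_i\geq0)
\]
of \emph{weight} $\sum_i(k_i+d_i)$ and \emph{depth} $r$. We drop the lower row when it is zero. Together with $1$, these series span an algebra $\mz_q$ (\cite{B1}, \cite{BK2}), and for $k_1\geq2$ one has (\cite{BK1})
\begin{equation}\label{eq:glimit}
\lim_{q\to1}(1-q)^{k_1+\dots+k_r}g(k_1,\dots,k_r)=\zeta(k_1,\dots,k_r).
\end{equation}
Unlike the stuffle product of multiple zeta values, their product is not homogeneous in the weight. For example, $g(1)^2=2g(1,1)+g(2)-g(1)$.

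Bachmann and Burmester \cite{BB1} removed this defect by adding terms of lower weight. Their result is phrased in terms of families of generating series, called \emph{bimoulds}. A bimould is \emph{symmetril} if its coefficients obey the homogeneous stuffle product, and \emph{swap invariant} if they obey the linear relations which the $g$ inherit from the conjugation of partitions (Definition \ref{def:bimould}). Put
\[
\bb(X)=-\sum_{k\geq2}\frac{B_k}{2\,k!}X^{k-1}=\sum_{k\geq1}\beta(k)X^{k-1},
\]
where $B_k$ are the Bernoulli numbers. The main theorem of \cite{BB1} starts from a $\Q$-valued solution $\beta$ of the extended double shuffle equations (\cite{IKZ}) with these values in depth one. It produces a symmetril and swap invariant bimould whose depth one part contains the Eisenstein series $G(k)=\beta(k)+g(k)$. Its coefficients, the \emph{combinatorial multiple Eisenstein series}, tend to $\beta$ as $q\to0$ and, after rescaling, to multiple zeta values as $q\to1$.

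A solution $\beta$ exists by theorems of Racinet \cite{R}, or of Drinfeld \cite{D} and Furusho \cite{F}. It is found by solving equations weight by weight, and from weight $8$ on this involves choices. Formulas are available in depth at most three (\cite{GKZ}, \cite{E}, \cite{Br}), and \cite[Remark 4.1]{BB1} records the lack of an explicit construction in general. The series of \cite{BB1} inherit this problem.

In this paper we show that $\beta$ is not needed. We replace it by the power series
\begin{equation}\label{eq:E}
E_r(s_1,\dots,s_r)=\sum_{i=1}^r\frac{s_i}{1-e^{-s_i}}\prod_{j\neq i}\frac{1}{e^{s_i-s_j}-1}\qquad(r\geq1),
\end{equation}
which are essentially the divided differences of the logarithm. Out of these we build operators $\Phi$ and $\omega$ on bimoulds (Definition \ref{def:Phi}), and we apply them to the generating series $\g$ of the $g$. In each weight the result is a finite sum of products of operators written down in advance. No equation has to be solved and no limit is taken.

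\begin{theorem*}[Theorem \ref{thm:main}]
The bimould $\gbg=e^{\omega/4}\Phi(\g)$ and its coefficients $G\bi{k_1,\dots,k_r}{d_1,\dots,d_r}\in\Q\llbracket q\rrbracket$ have the following properties.
\begin{enumerate}[(i)]
\item $\gbg$ is symmetril and swap invariant, and $q\frac{d}{dq}\gbg=\sum_i\partial_{X_i}\partial_{Y_i}\gbg$. In depth one, $\gbg\bi{X}{Y}=\g\bi{X}{Y}+\bb(X)+\bb(Y)$, so the $G(k)$ are the Eisenstein series.
\item A series $G$ of weight $k$ differs from the corresponding $g$ by a $\Z[\frac{1}{(k+1)!}]$-linear combination of $1$ and of series $g$ of smaller weight and depth.
\item We have $\lim^*_{q\to1}(1-q)^{k_1+\dots+k_r}G(k_1,\dots,k_r)=\zeta^*(k_1,\dots,k_r)$.
\item The spaces $\mathcal G_k$ spanned by the $G$ of weight $k$ satisfy $\mz_q=\bigoplus_{k\geq0}\mathcal G_k$. The weight operator and $q\frac{d}{dq}$ extend to an $\mathfrak{sl}_2$-triple of derivations of $\mz_q$.
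\end{enumerate}
\end{theorem*}

Here $\zeta^*$ and $\lim^*$ are the stuffle regularizations used in \cite{BB1}. For $k_1\geq2$ they are the usual value and the usual limit. The set of primes in (ii) is optimal: by the von Staudt--Clausen theorem, every odd prime $p$ divides the denominator of $\beta(p-1)$, and $\beta(2)=-\frac1{24}$. Part (iv) is the property conjectured in \cite[Remark 6.11]{BB1} for the series of that paper. It shows that our formula writes down a weight grading of $\mz_q$, of the kind Okounkov asked for in \cite{O}.

The idea of the construction is as follows. The bimould $\g$ is swap invariant, and it is multiplicative for a product which equals the stuffle product up to terms of lower weight. Suppose that this product has a derivation which commutes with the swap and whose leading term is the weight operator. Then its eigenspaces split the weight filtration in a way that respects both structures. The derivative gives one derivation $D$ commuting with the swap. We find a second one, $\Lambda$, from the Lax equation
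\[
\Lambda M(U)=\big[(\log U\,\log M(U))_-\,,\,M(U)\big]
\]
for the factors $M(q^{-m})$ of an infinite product expansion of $\g$. The commutator $[D,\Lambda]$ then has the required leading term.

The closest earlier work is \cite{BB1}. The bi-multiple Eisenstein series of Bachmann, Kanno and Maesaka \cite{BKM} are also explicit, symmetril and swap invariant, but their Fourier coefficients involve multiple zeta values. The group acting on symmetril and swap invariant bimoulds was constructed in \cite{BB2}, and its Lie algebra in \cite{BKw}. Combined with this group, our series yield every possible constant term (Corollary \ref{cor:all}), which recovers the existence theorem of \cite{BB1}. Rational associators with controlled denominators were shown to exist in \cite{APS}. For formal multiple Eisenstein series the $\mathfrak{sl}_2$-action is due to Bachmann and van Ittersum \cite{BI} (see also \cite{B2}), and $\Lambda$ can be seen as a trigonometric version of their lowering operator. For classical multiple Eisenstein series, the grading and the $\mathfrak{sl}_2$-action were proved by Bachmann and Kanno \cite{BKa}.

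Several of our tools come from elsewhere. Splitting a filtration by an element acting as the weight is the idea behind Drinfeld's construction of rational associators \cite{D}. The symmetry of our Lax equation is modelled on the duality of Adams, Harnad and Hurtubise \cite{AHH}, and we integrate it by the factorization method \cite{RS}. The proof of (iv) compares $\tau$ with $-1/(\tau-n)$, as in \cite{BKa}. It uses a noncommutative double sine function, which is related to the period functions of \cite{BC} and to the deformation in \cite{T}.

Finally, we point out two things that we do not prove. Nothing in our construction forces the constant term of $\gbg$ to come from a solution of the extended double shuffle equations, so we do not obtain a closed formula for such a solution. Also, (iv) is a statement about our series, and we do not prove it for the series attached to an arbitrary $\beta$.

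\section{Bimoulds and noncommutative power series}

\subsection{Bimoulds}
We first fix the notation, following \cite{BB1}.

\begin{definition}\label{def:bimould}
A \emph{bimould} over a commutative $\Q$-algebra $R$ is a family $B=(B^{(r)})_{r\geq0}$ of power series
\[
B\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum_{k_i\geq1,\ d_i\geq0}B\Big[\begin{smallmatrix}k_1,\dots,k_r\\ d_1,\dots,d_r\end{smallmatrix}\Big]\prod_{i=1}^rX_i^{k_i-1}\frac{Y_i^{d_i}}{d_i!}
\]
with coefficients in $R$. Its coefficient map sends the word $z^{k_1}_{d_1}\cdots z^{k_r}_{d_r}$ to the coefficient displayed.
\begin{enumerate}[(i)]
\item $B$ is \emph{symmetril} if $B^{(0)}=1$ and this map is multiplicative for the stuffle product $*$, the quasi-shuffle product with $z^{k}_{d}\diamond z^{k'}_{d'}=z^{k+k'}_{d+d'}$.
\item $B$ is \emph{swap invariant} if $\sigma B=B$, where
\[
\sigma B\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=B\bi{Y_1+\dots+Y_r,\dots,Y_1+Y_2,Y_1}{X_r,X_{r-1}-X_r,\dots,X_1-X_2}.
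\]
\end{enumerate}
\end{definition}

Let $\B$ be the space of bimoulds over $\Q$, and let $\one=(1,0,0,\dots)$. A monomial of degree $n$ in depth $r$ has weight $n+r$, and $\B$ is the product of its finite-dimensional homogeneous parts. Tensor products and extensions of scalars are completed with respect to the weight, and all operators are continuous. An operator \emph{has weight $k$} if it raises the weight by $k$.

Let $W$ be the operator which multiplies by the weight, and define in depth $r$
\[
D=\sum_{i=1}^r\partial_{X_i}\partial_{Y_i},\qquad Q=\sum_{i=1}^rX_iY_i .
\]
Then $[W,D]=-2D$, $[W,Q]=2Q$ and $[D,Q]=W$.

\begin{lemma}\label{lem:J}
On bimoulds of weight $k\geq1$ the operator $DQ$ is bijective, with inverse
\[
J=\sum_{0\leq j<k/2}(-1)^j\frac{(k-j-1)!}{(j+1)!\,k!}\,Q^jD^j .
\]
\end{lemma}
\begin{proof}
In weight $k$ the commutator relations give
\[
DQ\cdot Q^jD^j=Q^{j+1}D^{j+1}+(j+1)(k-j)Q^jD^j,
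\]
and $D^j=0$ for $2j\geq k$. So the sum $DQJ$ telescopes to the identity.
\end{proof}

\subsection{Bimoulds as words}
Let $\A=\Q\langle\langle x,y,a,b\rangle\rangle$, where $x,y,b$ have weight $1$ and $a$ has weight $0$. We label the gaps in the words $a(ba)^r$ and $b(ab)^r$ by commuting variables:
\[
\eta_0\;a\;\xi_1\;b\;\eta_1\cdots a\;\xi_r\;b\;\eta_r\;a\;\xi_{r+1},\qquad\qquad
\xi_0\;b\;\eta_0\;a\;\xi_1\;b\;\eta_1\cdots a\;\xi_r\;b\;\eta_r .
\]
For a power series $f$ in these variables we define $f\cdot a(ba)^r$ and $f\cdot b(ab)^r$ in $\A$ as follows: a factor $\xi_i^n$ inserts $x^n$ in the gap $\xi_i$, and a factor $\eta_i^n$ inserts $y^n$ in the gap $\eta_i$. Let $\PP$ be the space of all sums $\sum_{r\geq0}f_r\cdot a(ba)^r$. Setting $\eta_0=\xi_{r+1}=0$, $X_i=\xi_i$ and $Y_i=\eta_i-\eta_{i-1}$, we identify
\[
\B=\PP/(y\PP+\PP x).
\]
The swap $\sigma$ is then induced by the anti-automorphism of $\A$ which exchanges $x$ and $y$ and fixes $a$ and $b$. We denote it by $\sigma$ as well.

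Let $\HH\subset\A$ be the closed subalgebra freely generated by $y$ and the $w_k=ax^{k-1}b$, $k\geq1$. The map $h\mapsto ha$ identifies $\HH/y\HH$ with $\B$; this is essentially the balanced setup of Burmester \cite{Bu}. Put $w^k_d=(-\ad_y)^d(w_k)/d!$. The product $w^{k_1}_{d_1}\cdots w^{k_r}_{d_r}$ corresponds to $\prod_iX_i^{k_i-1}Y_i^{d_i}/d_i!$. Hence the closed subalgebra $\HH_0$ generated by the $w^k_d$ maps isomorphically onto $\B$.

Define a multiplicative coproduct $\Delta$ on $\HH$ by letting $y$ be primitive and $\Delta w_k=\sum_{i+j=k}w_i\otimes w_j$, where $w_0=1$. It descends to $\B$, and
\[
\Delta w^k_d=w^k_d\otimes1+1\otimes w^k_d+\sum_{\substack{k_1+k_2=k,\ k_i\geq1\\ d_1+d_2=d}}w^{k_1}_{d_1}\otimes w^{k_2}_{d_2}.
\]
So $\Delta$ is dual to the stuffle product, and a bimould is symmetril if and only if it is group-like for $\Delta$.

The operator $Q$ is induced by the derivation of $\A$ which kills $x,y$ and sends $a\mapsto-yax$ and $b\mapsto xby$. The operator $D$ is induced by the map on $\A$ which deletes from a word one $x$ and one $y$ standing to its right, summed over all such pairs. Indeed, this map acts on $f\cdot a(ba)^r$ as $\sum_{1\leq i\leq j\leq r}\partial_{\xi_i}\partial_{\eta_j}$. We keep the names $Q$ and $D$ for these maps. If $d_x$ and $d_y$ are the derivations deleting one $x$ and one $y$ respectively, then
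\begin{equation}\label{eq:Dprod}
D(hh')=D(h)h'+hD(h')+d_x(h)\,d_y(h').
\end{equation}

\subsection{The Lie algebra \texorpdfstring{$\nn$}{n}}
The following operators are the flexion derivations of Ecalle \cite{E}, written in terms of words.

\begin{definition}
For $C,C'\in\B$ with vanishing depth zero parts, let $\partial_{C,C'}$ be the derivation of $\A$ which kills $x,y$ and is given by
\begin{align*}
\partial_{C,C'}(a)&=\sum_{r\geq1}C\bi{\xi_1-\xi_{r+1},\dots,\xi_r-\xi_{r+1}}{\eta_1-\eta_0,\dots,\eta_r-\eta_{r-1}}\cdot a(ba)^r,\\
\partial_{C,C'}(b)&=\sum_{r\geq1}C'\bi{\xi_1-\xi_0,\dots,\xi_r-\xi_0}{\eta_1-\eta_0,\dots,\eta_r-\eta_{r-1}}\cdot b(ab)^r.
\end{align*}
We denote the space of these derivations by $\nn$.
\end{definition}

Elements of $\nn$ act on $\B$, where they raise the depth and the weight. This action is faithful: $\partial_{C,C'}(\one)=C$, and then the image of $aba$ determines $C'$. For $n\in\nn$ we write $n_k$ for the component of weight $k\geq1$.

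\begin{lemma}\label{lem:n}
The space $\nn$ is a Lie algebra, and $[A,\partial_{C,C'}]=\partial_{AC,AC'}$ for $A\in\{W,D,Q\}$.
\end{lemma}
\begin{proof}
The coefficients allowed in the definition are exactly the series invariant under translation of all $\xi_i$ and under translation of all $\eta_i$. This invariance means that the derivation commutes with $d_x$ and $d_y$, a condition which is stable under brackets. So $\nn$ is a Lie algebra. The formula for $W$ is clear.

Let $n=\partial_{C,C'}$. Since $n$ commutes with $d_x$ and $d_y$, equation \eqref{eq:Dprod} shows that $[D,n]$ is a derivation. It kills $x,y$ and sends $a,b$ to $D(n(a))$ and $D(n(b))$. On the coefficients of $n(a)$ and $n(b)$, the map $D$ acts as $\sum_{1\leq i\leq j\leq r}\partial_{\xi_i}\partial_{\eta_j}$. For $n(b)$ this holds because the additional terms $\partial_{\xi_0}\sum_{j\geq0}\partial_{\eta_j}$ vanish by translation invariance. This is the operator $D$ applied to $C$ and $C'$.

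Finally, $[Q,n](a)=Q(n(a))+y\,n(a)\,x$ and $[Q,n](b)=Q(n(b))-x\,n(b)\,y$. These multiply the coefficients by $\sum_{i=1}^r(\xi_i-\xi_{r+1})(\eta_i-\eta_{i-1})$ and by $\sum_{i=1}^r(\xi_i-\xi_0)(\eta_i-\eta_{i-1})$ respectively.
\end{proof}

\section{The bimould \texorpdfstring{$\g$}{g}}

The bimould with coefficients $g$ is
\[
\g\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum_{m_1>\dots>m_r>0}\ \prod_{i=1}^r\frac{e^{X_i+m_iY_i}q^{m_i}}{1-e^{X_i}q^{m_i}} .
\]
It is swap invariant by \cite[Theorem 2.3]{B1}, and termwise differentiation gives $q\frac{d}{dq}\g=D\g$. To describe its products, put $c=e^xbe^y$ and
\begin{align*}
T(U)&=1+ae^x(U-e^x)^{-1}b=1+\sum_{k\geq1}t_k(U-1)^{-k},\\
M(U)&=T(U)e^y=e^y+a(U-e^x)^{-1}c .
\end{align*}
Here $t_k=ae^x(e^x-1)^{k-1}b$ equals $w_k$ plus terms of higher weight. So $y$ and the $t_k$ also generate $\HH$ freely.

\begin{definition}
Let $\hD$ be the multiplicative coproduct on $\HH$ for which $y$ is primitive and $T(U)$ is group-like.
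\end{definition}

The coproduct $\hD$ descends to $\B$, and $\hD-\Delta$ strictly raises the weight. We call an operator $A$ a \emph{$\hD$-coderivation} if $\hD A=(A\otimes1+1\otimes A)\hD$, and similarly for $\Delta$.

\begin{proposition}\label{prop:g}
The bimould $\g$ is group-like for $\hD$. The operator $D$ on $\B$ is a $\hD$-coderivation and commutes with $\sigma$.
\end{proposition}
\begin{proof}
The series $T_m(U)=e^{-my}T(U)e^{my}$ is group-like and has coefficients in $\HH_0$. The element $T_m(q^{-m})-1$ corresponds to $e^{X+mY}q^m/(1-e^Xq^m)$. Therefore
\begin{equation}\label{eq:product}
\g=\lim_{n\to\infty}T_n(q^{-n})\cdots T_1(q^{-1})=\lim_{n\to\infty}e^{-ny}M(q^{-n})\cdots M(q^{-1})
\end{equation}
is group-like.

Since $d_y$ vanishes on $\HH_0$, the map $D$ is a derivation of $\HH_0$ by \eqref{eq:Dprod}. We have $DT_m(U)=-mU\partial_UT_m(U)$, and hence $\hD DT_m=DT_m\otimes T_m+T_m\otimes DT_m$. The coefficients of the $T_m$ generate $\HH_0$ topologically, so $D$ is a $\hD$-coderivation. It commutes with $\sigma$ because $\sigma$ turns an $x$ to the left of a $y$ into an $x$ to the left of a $y$.
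\end{proof}

\section{The operator \texorpdfstring{$\Lambda$}{Lambda}}

Expand $\su=(U-e^x)^{-1}$ and $\sv=(V-e^y)^{-1}$ in powers of $(U-1)^{-1}$ and $(V-1)^{-1}$. Expand $\log U$ and $\log V$ in powers of $U-1$ and $V-1$. Write $\Res_U$ for the coefficient of $(U-1)^{-1}$, and put
\[
\langle f\rangle=\Res_U\Res_V\big(\log U\,\log V\,f\big).
\]
In each weight only finitely many negative powers occur below, so all expressions are well defined.

\begin{definition}
Let $\Lambda$ be the derivation of $\A$ with $\Lambda x=\Lambda y=0$ and
\[
\Lambda a=-\sum_{r\geq0}\big\langle\sv a\su\,(c\,\sv a\su)^r\big\rangle,\qquad
\Lambda c=\sum_{r\geq0}\big\langle\su c\sv\,(a\,\su c\sv)^r\big\rangle .
\]
\end{definition}

Since $\Lambda$ kills $x$ and $y$ and preserves $\PP$, it acts on $\B$.

\begin{proposition}\label{prop:lambda}
We have $\Lambda=Q+\lambda$, where $\lambda=\partial_{C,C'}\in\nn$ is given by
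\begin{align*}
C\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}&=-E_r(X_1,\dots,X_r)\,E_r(Y_1,Y_1+Y_2,\dots,Y_1+\dots+Y_r),\\
C'\bi{X_1,\dots,X_r}{Y_1,\dots,Y_r}&=E_r(X_1,\dots,X_r)\,E_r(-Y_r,-Y_{r-1}-Y_r,\dots,-Y_1-\dots-Y_r).
\end{align*}
\end{proposition}
\begin{proof}
The terms with $r=0$ are $-yax$ and $xcy$, and they give $Q$. For $r\geq1$, partial fractions give
\begin{equation}\label{eq:Eres}
\Res_U\frac{\log U}{U-e^{s_0}}\prod_{i=1}^r\frac{e^{s_i}}{U-e^{s_i}}
=\sum_{i=0}^r\frac{s_i\,e^{s_1+\dots+s_r}}{\prod_{j\neq i}(e^{s_i}-e^{s_j})}
=E_r(s_1-s_0,\dots,s_r-s_0).
\end{equation}
In the last step we used $\sum_{i=0}^r\prod_{j\neq i}(e^{s_i}-e^{s_j})^{-1}=0$ to replace $s_i$ by $s_i-s_0$ in the numerator. In particular, $E_r$ is a power series.

The $r$-th terms of $\Lambda a$ and of $\Lambda b=e^{-x}(\Lambda c)e^{-y}$ are products of two such residues. For $\Lambda a$ the variable $s_0$ is $\xi_{r+1}$ in the first and $\eta_0$ in the second. For $\Lambda b$ it is $\xi_0$ and $\eta_r$. This gives the formulas.
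\end{proof}

Put $P(U)=\log U\,\log M(U)$. Write $P=P_-+P_+$, where $P_-$ collects the negative powers of $U-1$.

\begin{theorem}\label{thm:lax}
On $\HH$ we have $\Lambda M(U)=[P_-(U),M(U)]$. On $\B=\HH/y\HH$ the operator $\Lambda$ is given by
\begin{equation}\label{eq:LonB}
h\longmapsto\Lambda(h)-hP_+(1).
\end{equation}
It is a $\hD$-coderivation of $\B$ and commutes with $\sigma$.
\end{theorem}
\begin{proof}
We have $\sum_{r\geq0}\sv(a\su c\sv)^r=(V-M(U))^{-1}$ and $\Res_V\log V\,(V-M(U))^{-1}=\log M(U)$. Therefore
\begin{equation}\label{eq:La}
\Lambda a=-\Res_U\big(P(U)\,a\su\big),\qquad\Lambda c=\Res_U\big(\su c\,P(U)\big).
\end{equation}
Let $\su'=(U'-e^x)^{-1}$ for a second variable $U'$. Then $a\su\su'c=(M(U)-M(U'))/(U'-U)$, where we expand $1/(U'-U)$ in powers of $U-1$. As $P(U)$ commutes with $M(U)$, we get
\[
\Lambda M(U')=-\Res_U[P(U),a\su\su'c]=\Big[\Res_U\frac{P(U)}{U'-U},\,M(U')\Big]=[P_-(U'),M(U')].
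\]
By \eqref{eq:La} we also have $\Lambda a\equiv-P_+(1)a$ modulo $\PP x$, which gives \eqref{eq:LonB}.

Since $M(U)$ is group-like, the coefficients of $\log M(U)$ are primitive, and so are those of $P(U)$. The Lax equation then gives $\hD\Lambda M=\Lambda M\otimes M+M\otimes\Lambda M$. The coefficients of $M$ generate $\HH$ topologically, so the derivation $\Lambda$ is a $\hD$-coderivation of $\HH$. Right multiplication by the primitive element $P_+(1)$ is one as well. Hence \eqref{eq:LonB} is a $\hD$-coderivation.

Finally, $\sigma$ fixes $a$ and $c$. Combined with $U\leftrightarrow V$, it exchanges $\su$ and $\sv$. The words in the definition of $\Lambda$ are invariant under reversal combined with this exchange, so $\sigma$ fixes $\Lambda a$ and $\Lambda c$. Thus the derivations $\sigma\Lambda\sigma$ and $\Lambda$ agree on $x,y,a,c$, and they are equal.
\end{proof}

\section{Explicit combinatorial multiple Eisenstein series}

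\subsection{The operators \texorpdfstring{$\nu$}{nu}, \texorpdfstring{$\Phi$}{Phi} and \texorpdfstring{$\omega$}{omega}}
By Lemma \ref{lem:n} we have $[D,\Lambda]=W+[D,\lambda]$ with $[D,\lambda]\in\nn$. This operator is already enough to obtain a symmetril and swap invariant bimould. We correct it so that the formula for the derivative holds as well. Let $J$ act on $\nn$ by $\partial_{C,C'}\mapsto\partial_{JC,JC'}$. By Lemmas \ref{lem:J} and \ref{lem:n}, it is the inverse of $\ad_D\ad_Q$.

\begin{definition}\label{def:Phi}
Define elements of $\nn$ by
\begin{align*}
\kappa&=[D,\lambda],&\mu&=[W,\lambda]-\lambda+[\kappa,Q+\lambda],\\
\rho&=\sum_{j\geq0}(-J\ad_D\ad_\mu)^jJ[D,\kappa],&\nu&=\kappa-[Q+\mu,\rho],
\end{align*}
and put
\[
\Phi=1+\sum_{n\geq1}\ \sum_{k_1,\dots,k_n\geq1}\frac{\nu_{k_1}\nu_{k_2}\cdots\nu_{k_n}}{k_1(k_1+k_2)\cdots(k_1+\dots+k_n)} .
\]
Further, let $\omega=-\lambda_1$, so that $\omega(a)=aba$ and $\omega(b)=-bab$.
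\end{definition}

Notice that $\mu_1=0$. So $\ad_D\ad_\mu$ does not lower the weight, while it raises the depth. Hence the sum defining $\rho$ is finite in every weight. Comparing homogeneous components, we see that $[W,\Phi]=\Phi\nu$, that is,
\begin{equation}\label{eq:conj}
\Phi\,(W+\nu)\,\Phi^{-1}=W .
\end{equation}

\begin{lemma}\label{lem:nu}
\begin{enumerate}[(i)]
\item The operators $\nu$, $\Phi$ and $\omega$ commute with $D$.
\item Let $\mathfrak L$ be a Lie algebra of operators on $\B$ which contains $D$ and $\Lambda$, and such that $\mathfrak L\cap\nn$ is closed in $\nn$. Then $W+\nu\in\mathfrak L$.
\item Write $\frac14\omega+\sum_k\frac1k\nu_k=\partial_{C,C'}$. Then in depth one
\[
C\bi{X}{Y}=\bb(X)+\bb(Y),\qquad C'\bi{X}{Y}=\bb(X)-\bb(Y)-\tfrac12 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $A=\ad_D\ad_{Q+\mu}$ on $\nn$ does not lower the weight. It is bijective, with inverse $\sum_j(-J\ad_D\ad_\mu)^jJ$. So $A\rho=[D,\kappa]$, which means $[D,\nu]=0$. Then every $\nu_k$ commutes with $D$, and so does $\Phi$. For $\omega$ use Lemma \ref{lem:n}. This proves (i).

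For (ii), observe that $\mathfrak L$ contains
\[
W+\kappa=[D,\Lambda],\qquad Q+\mu=[W+\kappa,\Lambda]-\Lambda,\qquad[D,\kappa]=[D,W+\kappa]-2D .
\]
Thus $A$ preserves $\mathfrak L\cap\nn$. Modulo weight $>k$ the space $\nn$ is finite-dimensional, so there $A^{-1}$ is a polynomial in $A$. As $\mathfrak L\cap\nn$ is closed, it contains $\rho=A^{-1}[D,\kappa]$. Hence $W+\nu=(W+\kappa)-[Q+\mu,\rho]\in\mathfrak L$.

For (iii), the pair of series defining $\kappa$ is in depth one
\[
\big(-E_1'(X)E_1'(Y),\ -E_1'(X)E_1'(-Y)\big),\qquad E_1'(s)=\frac12+\sum_{k\geq2}\frac{kB_k}{k!}s^{k-1}.
\]
A bracket of two elements of $\nn$ vanishes in depth one. So the depth one pair of $\nu$ is congruent to that of $\kappa$ modulo $XY$. By (i) it is killed by $\partial_X\partial_Y$. It is therefore obtained by deleting all monomials divisible by $XY$. Dividing the part of weight $k$ by $k$ gives $-\frac14+\bb(X)\pm\bb(Y)$, and $\frac14\omega$ adds $\pm\frac14$.
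\end{proof}

\subsection{The bimould \texorpdfstring{$\gbg$}{G}}

\begin{definition}
We put $\gbg=e^{\omega/4}\,\Phi(\g)$ and denote its coefficients by $G\bi{k_1,\dots,k_r}{d_1,\dots,d_r}$. We write $G(w)$ for the value of its coefficient map on a linear combination $w$ of words. Let $\mathcal G_k$ be the $\Q$-span of the coefficients of weight $k$, with $\mathcal G_0=\Q$.
\end{definition}

A word $w=z^{k_1}_0\cdots z^{k_r}_0$ of weight $k$ can be written uniquely as $w=\sum_jv_j*(z^1_0)^{*j}$, where the $v_j$ are combinations of words in the $z^l_0$ not starting with $z^1_0$ (\cite{IKZ}). As in \cite{BB1}, we set $\zeta^*(w)=\zeta(v_0)$ and $\lim^*_{q\to1}(1-q)^kG(w)=\lim_{q\to1}(1-q)^kG(v_0)$.

\begin{theorem}\label{thm:main}
The bimould $\gbg$ has the properties (i)--(iv) stated in the introduction.
\end{theorem}
\begin{proof}
Property (i) is Proposition \ref{prop:sym}, properties (ii) and (iii) are Proposition \ref{prop:den}, and (iv) is Proposition \ref{prop:graded}.
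\end{proof}

We give examples and a consequence before turning to these propositions.

\begin{example}
(i) By Lemma \ref{lem:nu} (iii), the depth two part of $\gbg$ is, up to its constant term in $q$,
\begin{align*}
&\g\bi{X_1,X_2}{Y_1,Y_2}+\g\bi{X_1}{Y_1}\big(\bb(X_2)+\bb(Y_2)\big)+\g\bi{X_2}{Y_1+Y_2}\big(\bb(X_1-X_2)+\bb(Y_1)\big)\\
&\qquad+\g\bi{X_1}{Y_1+Y_2}\big(\bb(X_2-X_1)-\bb(Y_2)-\tfrac12\big).
\end{align*}
This agrees with \cite[Example 6.6 (ii)]{BB1}.

(ii) We have $\nu_1(a)=-\frac14aba$, $\nu_1(b)=-\frac14bab$ and $\nu_2=\kappa_2$. From $E_2=-\frac12-\frac16(s_1+s_2)+\cdots$ we see that the depth two part of $\nu_2(\one)$ is $-\frac1{12}$. The weight two component of $e^{\omega/4}\Phi$ is $\frac12\nu_2+\frac12\nu_1^2+\frac14\omega\nu_1+\frac1{32}\omega^2$. So the constant term of $G(1,1)$ is $-\frac1{24}+\frac3{32}-\frac1{16}+\frac1{32}=\frac1{48}$, and
\[
G(1,1)=g(1,1)-\tfrac12g(1)+\tfrac1{48}.
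\]
With $G(1)=g(1)$ and $G(2)=g(2)-\frac1{24}$, we get the homogeneous identity $G(1)^2=2G(1,1)+G(2)$.
\end{example}

The next statement contains the existence theorem of \cite{BB1}, where $\mathfrak c$ is the bimould attached to $\beta$ in \cite[Section 4]{BB1}. It is a formal consequence of \cite{BB2} once a single bimould with the stated properties is known.

\begin{corollary}\label{cor:all}
Let $\mathfrak c\in\B$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\mathfrak c$ is the constant term of a symmetril and swap invariant bimould over $\Q\llbracket q\rrbracket$ which has the same depth one part as $\gbg$ and satisfies (iii).
\item $\mathfrak c$ is symmetril and swap invariant, and $\mathfrak c\bi{X}{Y}=\bb(X)+\bb(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (a) implies (b). For the converse we use the following facts from \cite[Theorems A and 2.3, Section 3]{BB2}. The symmetril and swap invariant bimoulds $\mathfrak h$ with even depth one part form the group of characters of a connected graded Hopf algebra, in which the depth one coefficients are primitive. This group acts on all symmetril and swap invariant bimoulds by $B\mapsto\operatorname{guri}(B,\mathfrak h)$. In our notation, this map is induced by the substitution $a\mapsto a+n(a)$, $b\mapsto b+n(b)$, where $n=\partial_{\mathfrak h-\one,\tilde{\mathfrak h}-\one}$ and $\tilde{\mathfrak h}$ is determined by $\mathfrak h$ through a weight-homogeneous recursion.

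Suppose that $\gbg'$ is symmetril and swap invariant, has the depth one part of $\gbg$, and has a constant term which agrees with $\mathfrak c$ in weight $<k$. The weight $k$ part of $\mathfrak c-\gbg'|_{q=0}$ is then primitive for $\Delta$, swap invariant and zero in depth one. So it lies in the Lie algebra of the group. Acting on $\gbg'$ by its exponential corrects the constant term in weight $k$, and changes nothing in smaller weight or in depth one. Starting from $\gbg$, this process converges. The substitutions fix $y$, so they change each $G(k_1,\dots,k_r)$ only by a combination of $1$ and such series of smaller weight. By the proof of Proposition \ref{prop:den}, this preserves (iii).
\end{proof}

\subsection{Symmetrility and swap invariance}

\begin{proposition}\label{prop:sym}
The bimould $\gbg$ is symmetril and swap invariant, and it satisfies $q\frac{d}{dq}\gbg=D\gbg$. Its depth one part is $\g\bi{X}{Y}+\bb(X)+\bb(Y)$.
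\end{proposition}
\begin{proof}
Let $\mathfrak L$ be the Lie algebra of $\hD$-coderivations of $\B$ which commute with $\sigma$. It contains $D$ and $\Lambda$ by Proposition \ref{prop:g} and Theorem \ref{thm:lax}. By Lemma \ref{lem:nu} it contains $W+\nu$.

By \eqref{eq:conj}, the maps $(\Phi\otimes\Phi)\hD\Phi^{-1}$ and $\Phi\sigma\Phi^{-1}$ therefore preserve the weight. Since $\Phi-1$ and $\hD-\Delta$ strictly raise the weight, their components of weight zero are $\Delta$ and $\sigma$. Hence
\begin{equation}\label{eq:intertwine}
(\Phi\otimes\Phi)\,\hD=\Delta\,\Phi,\qquad\Phi\sigma=\sigma\Phi .
\end{equation}
As $\g$ is group-like for $\hD$ and swap invariant, $\Phi(\g)$ is symmetril and swap invariant.

The operator $-\omega$ is the component of lowest weight of $\Lambda$. By Theorem \ref{thm:lax}, it is therefore a $\Delta$-coderivation commuting with $\sigma$. So $e^{\omega/4}$ preserves both properties. The formula for the derivative follows from $q\frac{d}{dq}\g=D\g$ and Lemma \ref{lem:nu} (i). The depth one part is given by Lemma \ref{lem:nu} (iii), since elements of $\nn$ raise the depth.
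\end{proof}

\subsection{Denominators and limits}

\begin{proposition}\label{prop:den}
The series $G$ have the properties (ii) and (iii).
\end{proposition}
\begin{proof}
Put $R_k=\Z[\frac1{(k+1)!}]$. Say that $n\in\nn$ has \emph{type $j$} if, for all $k$, the two bimoulds defining $n_k$ have coefficients in $R_{k+j}$. In the monomial bases, the operators $W,D,Q$, the bracket of $\nn$ and the action of $\nn$ on $\B$ are all defined over $\Z$.

Expanding the residue in \eqref{eq:Eres} gives
\[
E_r(s_1,\dots,s_r)=e^{s_1+\dots+s_r}\sum_{l\geq0}\frac{(-1)^{r+l-1}}{r+l}\,h_l(e^{s_1}-1,\dots,e^{s_r}-1),
\]
where $h_l$ is the complete symmetric polynomial. So the part of degree $n$ has coefficients in $\Z[\frac1{(r+n)!}]$, and $\lambda$ has type $0$. A monomial of $\lambda_{k+2}$ of depth $r$ contributes to $\kappa_k$ only if its degrees $n_1,n_2$ in the $X_i$ and the $Y_i$ are both positive. As $r+n_1+n_2=k+2$, we then have $r+n_1\leq k+1$ and $r+n_2\leq k+1$. Hence $\kappa$ has type $0$, and so has $\mu$.

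It follows that $[D,\kappa]$ has type $2$. This type is preserved by $J$, by Lemma \ref{lem:J}, and by $\ad_D\ad_\mu$, because $\mu_1=0$. So $\rho$ has type $2$. The weight $k$ component of $[Q+\mu,\rho]$ involves only $\rho_j$ with $j\leq k-2$, so $\nu$ has type $0$. Therefore the weight $k$ component of $e^{\omega/4}\Phi$ is defined over $R_k$. Since $e^{\omega/4}\Phi-1$ raises the weight and the depth, this proves (ii).

Elements of $\nn$ send words containing $y$ to combinations of such words. Hence $G(k_1,\dots,k_r)-g(k_1,\dots,k_r)$ is a combination of $1$ and of series $g(l_1,\dots,l_j)$ of smaller weight $l$. For $0<q<1$ we have
\[
\sum_{n>0}\frac{n^{l_i-1}}{(l_i-1)!}q^{mn}\leq\frac{q^m}{(1-q^m)^{l_i}}\leq(1-q)^{1-l_i}\frac{q^m}{1-q^m}.
\]
This gives $0\leq g(l_1,\dots,l_j)\leq(1-q)^{j-l}g(1)^j=O\big((1-q)^{-l}|\log(1-q)|^j\big)$ as $q\to1$. So the terms of smaller weight do not contribute to the limit, and (iii) follows from \eqref{eq:glimit}.
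\end{proof}

\subsection{The weight grading}
Let $\V\subset\B$ be the closure of the span of the Fourier coefficients of $\g$. Its annihilator is the space of linear relations among the $g$. The operator $D$ multiplies the coefficient of $q^n$ by $n$, so $D\V\subset\V$. We will show that $\Lambda\V\subset\V$ as well.

Fix $K\geq1$. Let $\HH_K$ and $\B_K$ be the quotients of $\HH\otimes\C$ and $\B\otimes\C$ by the terms of weight $>K$. Both are finite-dimensional. For $\tau$ in the upper half-plane $\Ha$, let $\g(\tau)\in\HH_K$ be the product \eqref{eq:product} at $q=e^{2\pi i\tau}$. We use the same symbol for its class in $\B_K$. Put $N(z)=M(e^{-2\pi iz})$. This function is $1$-periodic, has its poles in $\Z$, and tends to $e^y$ exponentially as $\Im z\to+\infty$.

In the following, $s$ satisfies $\Re s>\frac12$ and $\tau=1/s$. Thus $|\tau|<2$ and $\Re\tau>\frac12|s|^{-2}$. Consider a function $f(z)$, depending also on $s$, on one of the strips $0<\Re z<1$ and $-\Re\tau<\Re z<1$. We call $f$ \emph{moderate} if it is holomorphic in $(z,s)$ and there are constants $A_1,A_2$ with
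\[
|f(z)|\leq A_1\big(1+|s|+d(z)^{-1}\big)^{A_2}e^{-\Im z/K},
\]
where $d(z)$ is the distance from $z$ to the boundary of the strip.

\begin{lemma}\label{lem:F}
There is a moderate function $f$ on $-\Re\tau<\Re z<1$, with values in the part of $\HH_K$ of positive weight, such that $F(z)=e^{-szy}(1+f(z))$ satisfies
\begin{equation}\label{eq:F}
F(z-\tau)=F(z)N(z)\qquad(0<\Re z<1).
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be moderate on $0<\Re z<1$. For $-\Re\tau<\Re z<1$ put
\[
(Sh)(z)=s\int_{\alpha-i\infty}^{\alpha+i\infty}\frac{h(u)\,du}{1-e^{2\pi is(u-z)}},\qquad\alpha\in I=(0,1)\cap(\Re z,\Re z+\Re\tau).
\]
Write $u-z=\theta+it$. Then $0<\theta<\Re\tau$, so $|\theta\Im s|\leq1$. The kernel is $O\big(1+\theta^{-1}+(\Re\tau-\theta)^{-1}\big)$ for all $t$, and it is $O(e^{\pi t})$ for $t\leq-4$, with absolute constants. Hence the integral converges, and by Cauchy's theorem it does not depend on $\alpha$. The interval $I$ has length at least $\min(1,\Re\tau,d(z))$. Taking for $\alpha$ its midpoint, we see that $Sh$ is moderate. The residue at $u=z$ gives
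\[
(Sh)(z-\tau)-(Sh)(z)=h(z)\qquad(0<\Re z<1).
\]

The function $e^{-y}N-1$ is moderate on $0<\Re z<1$. The map $f\mapsto e^{-y}fN-f$ preserves moderate functions on this strip and raises the weight. So finitely many iterations solve the equation
\[
f=S\big(e^{-y}N-1+e^{-y}fN-f\big).
\]
The solution satisfies $1+f(z-\tau)=e^{-y}(1+f(z))N(z)$, which is \eqref{eq:F}.
\end{proof}

Equation \eqref{eq:F} continues $F$ to a meromorphic function on $\C$. Since a product of more than $K$ values of $f$ vanishes, a product of values of $(1+f)^{\pm1}$ is $O(e^{|\Im z|})$ as $\Im z\to-\infty$ in a closed substrip.

\begin{lemma}\label{lem:Psi}
There are linear maps $\Psi_s$ on $\B_K$, holomorphic and of polynomial growth in the half-plane $\Re s>\frac12$, such that
\[
\g(1/s)=\Psi_s\,\g(-s)\quad\text{for }\Im s<0,\qquad\text{and}\qquad\Psi_1=\exp\Big(-\frac{\Lambda}{2\pi i}\Big).
\]
\end{lemma}
\begin{proof}
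\emph{Construction of $\Psi_s$.} By \eqref{eq:F}, the function
\begin{equation}\label{eq:Ntilde}
\tilde N(z)=F(z)F(z+1)^{-1}=F(z)\,N(z)\,F(z+1-\tau)^{-1}
\end{equation}
is $\tau$-periodic. The first expression is holomorphic for $-\Re\tau<\Re z<0$. The second shows that the only possible pole on $\Re z=0$ is $z=0$, and that the coefficient of $z^{-k}$ there has weight at least $k$. In a vertical strip of width $\Re\tau$, these expressions show that $\tilde N(z)\to e^{sy}$ as $\Im z\to+\infty$, and that $\tilde N(z)=o(|e^{2\pi isz}|)$ as $\Im z\to-\infty$. Hence $\tilde N(z)=\tilde M(e^{-2\pi isz})$ with
\[
\tilde M(U)=e^{sy}+\sum_{k=1}^K\tilde m_k(U-1)^{-k},
\]
where $\tilde m_k$ has weight at least $k$. The algebra $\HH$ is free on $y$ and the $t_ke^y$. So there is an algebra endomorphism $\psi_s$ of $\HH_K$ with $\psi_s(y)=sy$ and $\psi_s(M)=\tilde M$. We define $\Psi_s(h)=\psi_s(h)F(0)$, which descends to $\B_K$.

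The $\tilde m_k$ are linear combinations, with constant coefficients, of $e^{sy}$ and the values $\tilde N(-j\tau/(K+1))$ for $1\leq j\leq K$. Since $f$ is moderate, these values and $F(0)$ are holomorphic and of polynomial growth in $s$. The same then holds for $\Psi_s$.

\emph{The transformation formula.} Let $\Im s<0$, so that $\tau\in\Ha$. The meromorphic function
\[
\Pi(z)=\lim_{n\to\infty}e^{-ny}N(z+n\tau)\cdots N(z+\tau)
\]
is $1$-periodic and tends to $1$ exponentially as $\Im z\to+\infty$. It satisfies $\Pi(z-\tau)=e^{-y}\Pi(z)N(z)$ and $\Pi(0)=\g(\tau)$. Hence $H(z)=e^{-szy}\Pi(z)F(z)^{-1}$ is $\tau$-periodic, and $H(z+1)=e^{-sy}H(z)\tilde N(z)$. This gives
\[
H(0)=\big(e^{-nsy}H(-n)e^{nsy}\big)\ e^{-nsy}\tilde N(-n)\cdots\tilde N(-1).
\]
Modulo $\Z\tau$, the point $-n$ lies in a fixed closed substrip of $-\Re\tau<\Re z<1$ and has imaginary part $n\Im\tau/\Re\tau+O(1)$. So $H(-n)\to1$ exponentially, and the factor in brackets tends to $1$. By \eqref{eq:product}, the remaining factor tends to $\psi_s(\g(-s))$. Thus $\g(\tau)F(0)^{-1}=\psi_s(\g(-s))$, as claimed.

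\emph{The value at $s=1$.} Let $\phi_t=\exp(-t\Lambda)$, an algebra automorphism of $\HH_K$. Let $A_t(U)$ be the solution of $\frac{d}{dt}A_t=-\phi_t(P_-)A_t$ with $A_0=1$. It is a polynomial in $(U-1)^{-1}$ with constant term $1$. By the Lax equation, $\phi_t(M)=A_tMA_t^{-1}$, and hence $\phi_t(P)=A_tPA_t^{-1}$. So $A_t^+=A_te^{tP}$ satisfies $\frac{d}{dt}A_t^+=\phi_t(P_+)A_t^+$. In particular it is regular at $U=1$. Differentiating in $t$ and using \eqref{eq:LonB}, we see that $\exp(-t\Lambda)$ acts on $\B_K$ by $h\mapsto\phi_t(h)A_t^+(1)$.

Now take $t=1/2\pi i$ and put
\[
F^\circ(z)=A_t(e^{-2\pi iz})\exp\big(-z\log N(z)\big).
\]
Near $z=0$ this is $A_t^+(e^{-2\pi iz})$, so $F^\circ$ is holomorphic for $-1<\Re z<1$. It satisfies \eqref{eq:F} with $\tau=1$. Therefore, for $s=1$, the function $F^\circ F^{-1}$ is $1$-periodic and entire. It tends to $1$ as $\Im z\to+\infty$, and it is $o(e^{2\pi|\Im z|})$ as $\Im z\to-\infty$. So $F=F^\circ$. Then \eqref{eq:Ntilde} gives $\tilde M=A_tMA_t^{-1}=\phi_t(M)$, and we have $F(0)=A_t^+(1)$. This shows $\Psi_1=\exp(-t\Lambda)$.
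\end{proof}

\begin{proposition}\label{prop:graded}
We have $\Lambda\V\subset\V$ and $\mz_q=\bigoplus_{k\geq0}\mathcal G_k$. There is a derivation $\delta$ of $\mz_q$ of weight $-2$ such that $[\delta,q\frac{d}{dq}]$ is the weight operator.
\end{proposition}
\begin{proof}
The complex span $\V_K$ of the image of $\V$ in $\B_K$ is spanned by the values $\g(\tau_0)$ with $\tau_0\in\Ha$. Fix $\tau_0$ and a linear form $\varphi$ on $\B_K$ vanishing on $\V_K$. The function $s\mapsto\varphi(\Psi_s\g(\tau_0))$ is holomorphic and of polynomial growth for $\Re s>\frac12$. For large integers $n$ and $s=n-\tau_0$, we have $\g(-s)=\g(\tau_0)$, so the function vanishes there by Lemma \ref{lem:Psi}. By Carlson's theorem it vanishes identically. Hence $\Psi_1\V_K\subset\V_K$. As $\Lambda$ is nilpotent on $\B_K$, it is a polynomial in $\Psi_1$, so it preserves $\V_K$. Since $K$ is arbitrary and $\V$ is closed, we get $\Lambda\V\subset\V$.

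Apply Lemma \ref{lem:nu} (ii) to the stabilizer of $\V$. It shows that $W+\nu$ preserves $\V$. By \eqref{eq:conj}, the closed subspace $\V'=\Phi\V$ is stable under $W$, so it is graded. It is also stable under $\Phi\Lambda\Phi^{-1}$, and hence under each homogeneous component of this operator. The component of weight one is $-\omega$. Therefore $e^{\omega/4}\V'=\V'$, and $\V'$ is the closed span of the Fourier coefficients of $\gbg$. The kernel of $w\mapsto G(w)$ is the annihilator of $\V'$, so it is homogeneous. The $G$ span $\mz_q$ by (ii), and thus $\mz_q=\bigoplus_k\mathcal G_k$.

Let $\Lambda'$ be the component of weight two of $\Phi\Lambda\Phi^{-1}$. It preserves $\V'$, and it is a $\Delta$-coderivation by \eqref{eq:intertwine}. Taking the components of weight zero in $[D,\Phi\Lambda\Phi^{-1}]=\Phi(W+\kappa)\Phi^{-1}$ gives $[D,\Lambda']=W$. The transposes of $D$, $W$ and $\Lambda'$ therefore descend to derivations of $\mz_q$. The first is $q\frac{d}{dq}$, the second is the weight operator, and the third is the required $\delta$.
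\end{proof}

\begin{thebibliography}{BKM}

\bibitem[AHH]{AHH} M.~R.~Adams, J.~Harnad, J.~Hurtubise: \emph{Dual moment maps into loop algebras}, Lett. Math. Phys. \textbf{20} (1990), 299--308.

\bibitem[APS]{APS} A.~Alekseev, M.~Podkopaeva, P.~\v{S}evera: \emph{On rational Drinfeld associators}, Selecta Math. \textbf{17} (2011), 47--65.

\bibitem[B1]{B1} H.~Bachmann: \emph{The algebra of bi-brackets and regularized multiple Eisenstein series}, J. Number Theory \textbf{200} (2019), 260--294.

\bibitem[B2]{B2} H.~Bachmann: \emph{An $\mathfrak{sl}_2$-action on the uri Lie algebra}, arXiv:2609.02137.

\bibitem[BB1]{BB1} H.~Bachmann, A.~Burmester: \emph{Combinatorial multiple Eisenstein series}, Res. Math. Sci. \textbf{10} (2023), arXiv:2203.17074.

\bibitem[BB2]{BB2} H.~Bachmann, A.~Burmester: \emph{A coproduct for multiple Eisenstein series}, arXiv:2612.10662.

\bibitem[BI]{BI} H.~Bachmann, J.-W.~van Ittersum: \emph{Formal multiple Eisenstein series and their derivations} (with an appendix by N.~Matthes), Adv. Math. \textbf{487} (2026).

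\bibitem[BKa]{BKa} H.~Bachmann, H.~Kanno: \emph{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, arXiv:2609.03777.

\bibitem[BKM]{BKM} H.~Bachmann, H.~Kanno, T.~Maesaka: \emph{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.

\bibitem[BKw]{BKw} H.~Bachmann, H.~Kawamura: \emph{Lie algebras for multiple Eisenstein series and multiple $q$-zeta values}, arXiv:2609.29574.

\bibitem[BK1]{BK1} H.~Bachmann, U.~K\"uhn: \emph{The algebra of generating functions for multiple divisor sums and applications to multiple zeta values}, Ramanujan J. \textbf{40} (2016), 605--648.

\bibitem[BK2]{BK2} H.~Bachmann, U.~K\"uhn: \emph{A dimension conjecture for $q$-analogues of multiple zeta values}, Springer Proc. Math. Stat. \textbf{314} (2020), 237--258.

\bibitem[BC]{BC} S.~Bettin, J.~B.~Conrey: \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

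\bibitem[Br]{Br} F.~Brown: \emph{Zeta elements in depth 3 and the fundamental Lie algebra of the infinitesimal Tate curve}, Forum Math. Sigma \textbf{5} (2017), e1.

\bibitem[Bu]{Bu} A.~Burmester: \emph{Balanced multiple $q$-zeta values}, Adv. Math. \textbf{439} (2024), 109487.

\bibitem[D]{D} V.~G.~Drinfeld: \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\operatorname{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[E]{E} J.~Ecalle: \emph{ARI/GARI, la dimorphie et l'arithm\'etique des multiz\^etas: un premier bilan}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 411--478.

\bibitem[F]{F} H.~Furusho: \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011), 341--360.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko, D.~Zagier: \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Sci. Publ. (2006), 71--106.

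\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko, D.~Zagier: \emph{Derivation and double shuffle relations for multiple zeta values}, Compositio Math. \textbf{142} (2006), 307--338.

\bibitem[O]{O} A.~Okounkov: \emph{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014), 138--144.

\bibitem[R]{R} G.~Racinet: \emph{S\'eries g\'en\'eratrices non commutatives de polyz\^etas et associateurs de Drinfeld}, Ph.D. thesis (2000).

\bibitem[RS]{RS} A.~G.~Reyman, M.~A.~Semenov-Tian-Shansky: \emph{Reduction of Hamiltonian systems, affine Lie algebras and Lax equations}, Invent. Math. \textbf{54} (1979), 81--100.

\bibitem[T]{T} Y.~Takeyama: \emph{A new deformation of multiple zeta value}, arXiv:2406.19641.

\end{thebibliography}
\end{document}
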